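\documentclass[aps,preprint,prl,amsmath,amssymb]{revtex4}
\usepackage{bm}
\begin{document}

\title{Upper limit on a stochastic background of gravitational waves near 100 MHz from magnetic white dwarfs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nearby magnetic white dwarfs turn gravitational waves (GW) into radio waves.
We prove that a dipole star of polar field $B_p$ and radius $R$ has a conversion cross section of at least
$0.29\,\pi GB_p^2R^4/(\mu_0c^4)$, whatever its inclination and the profile of its plasma birefringence.
A published LOFAR search for radio stars then implies $h_{100}^2\Omega_\mathrm{gw}\lesssim5\times10^{18}$ at 120--168~MHz,
provided that the outer magnetospheres are transparent.
The same limit holds at 100~MHz for a flat or rising spectrum.
It is seven orders of magnitude below the interferometric limit.
To our knowledge, it is the strongest conversion limit in this band that rests on an observed magnetic field.
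\end{abstract}
\maketitle

In 2008, Akutsu \textit{et al.} used two laser interferometers to bound a stochastic gravitational-wave background (GWB) at 100~MHz by
$h_{100}^2\Omega_\mathrm{gw}<6\times10^{25}$~\cite{Akutsu}.
Later laboratory searches lie mostly at lower frequencies~\cite{Lab}.
The QUEST sensitivity of $3\times10^{-20}\,\mathrm{Hz^{-1/2}}$~\cite{Quest} corresponds to $h_{100}^2\Omega_\mathrm{gw}\gtrsim10^{20}$ at its upper edge of 80~MHz.
Other searches use the conversion of GWs into photons~\cite{Mixing} in the fields of
planets~\cite{Planets}, the Galaxy~\cite{Galaxy}, and neutron stars~\cite{Ito,NS}.
The smallest quoted numbers involve fields that have not been observed.
For a primordial field, the strain limit at 78~MHz ranges from $10^{-21}$ to $10^{-12}$ with the assumed strength~\cite{Cosmic}.
For a blazar field extrapolated to 110~kpc, it reaches $10^{-25}$~\cite{Matsuo}.
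These limits, and ours, are weaker than the \textit{indirect} bounds from nucleosynthesis and cosmic expansion~\cite{Maggiore}.
As is customary in direct searches, we use $\Omega_\mathrm{gw}$ as a measure of wave intensity and ignore its self-gravity.

In this letter we use isolated magnetic white dwarfs within 20~pc, whose fields are known from optical polarimetry.
Such stars have served as axion converters~\cite{Axion}, but we know of no application to GWs.
The obstacle at 100~MHz is that a few tens of electrons per $\mathrm{cm^3}$ are enough to dephase the conversion.
Ito, Kohri, and Nakayama pointed out that one polarization escapes this effect in a strong field of fixed direction~\cite{Ito}.
Around a star, however, the field turns along each ray and mixes the polarizations.
We derive a lower bound that includes this mixing and does not involve the density.

\textit{Magnetospheric converter.---}
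Let a GW travel toward the observer along $z$, at impact vector $\bm b$ from the star.
Write the transverse field as $\bm B_\perp=B_\perp\bm n$, with $\bm n=(\cos\phi,\sin\phi)$.
For a tenuous plasma far below its cyclotron frequencies, the standard mixing equations~\cite{Mixing,Ito}
give, to first order in the coupling, a photon amplitude $\bm a\in\mathbb C^2$ obeying
\begin{equation}
\frac{d\bm a}{dz}=-i\Delta\,\bm n\bm n^{T}\bm a+\sqrt\kappa\,JH\bm B_\perp,\qquad
H=\begin{pmatrix}h_+&h_\times\\ h_\times&-h_+\end{pmatrix}.
\label{mix}
\end{equation}
Here $J$ is the rotation by $90^\circ$, $|h_+|^2+|h_\times|^2=1$, and
$\kappa\equiv4\pi G/(\mu_0c^4)=8.26\times10^{-38}\,\mathrm{T^{-2}m^{-2}}$.
The birefringence is $\Delta=r_e\lambda n_eB_\perp^2/B^2$, where $r_e$ is the classical electron radius,
$\lambda$ the wavelength, and $n_e$ the electron density.

The star is transparent to GWs and opaque to photons.
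Hence $\bm a=0$ on the visible surface for $b<R$, and at $z=-\infty$ for $b>R$; all ray integrals start there.
The conversion probability $P$ is the mean of $|\bm a(\infty)|^2$ over any two orthogonal GW polarizations,
and the cross section is $\sigma\equiv\int P\,d^2b$.
In a vacuum, $P=\kappa|\bm F|^2$ with $\bm F\equiv\int\bm B_\perp dz$.

Now let $\Delta(z)$ be arbitrary.
Choose a point $z_*$ on the ray, and let $\Theta(z)\equiv\bigl|\int_{z_*}^z|\phi'|\,dz'\bigr|$ be the total turning of the field from that point.
Let $\bm w$ solve the source-free form of Eq.~(\ref{mix}) with $\bm w(z_*)=J\bm n(z_*)$.
This evolution is unitary, so $|\bm w|=1$ and
\begin{equation}
|\bm a(\infty)|\ge\mathrm{Re}\,\bm w^\dagger\bm a\big|_\infty
=\sqrt\kappa\int B_\perp\,\mathrm{Re}(\bm w^\dagger JH\bm n)\,dz .
\end{equation}
Regard $\mathbb C^2$ as $\mathbb R^4$, and let $\beta$ be the angle between $\bm w$ and $J\bm n$.
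Because $(J\bm n)^T\bm n=0$, the plasma term drops out of its derivative:
\begin{equation}
(\cos\beta)'=-\phi'\,\mathrm{Re}(\bm n^T\bm w),\qquad|\mathrm{Re}(\bm n^T\bm w)|\le\sin\beta .
\end{equation}
Thus $|\beta'|\le|\phi'|$ and $\beta\le\Theta$, as in the Mandelstam-Tamm inequality~\cite{MT}.

Take the GW polarization for which $H$ is the reflection that fixes $\bm n(z_*)$.
The angle between $J\bm n$ and $JH\bm n$ is then at most $2\Theta$, so that between $\bm w$ and $JH\bm n$ is at most $3\Theta$.
Discarding the other polarization, we obtain
\begin{equation}
P\ge\frac\kappa2\left[\int B_\perp\,g(\Theta)\,dz\right]_+^2,\qquad g(x)\equiv\cos[\min(3x,\pi)],
\label{ray}
\end{equation}
where $[x]_+\equiv\max(x,0)$.
The function $g$ is nonincreasing and satisfies
\begin{equation}
g(\alpha)\ge\cos\alpha-2\sin\alpha\qquad(0\le\alpha\le\pi).
\label{lin}
\end{equation}
For $\alpha\le\pi/3$ this follows from $\cos\alpha-\cos3\alpha=2\sin2\alpha\sin\alpha$.
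For larger $\alpha$ it follows from $\cot(\alpha/2)\le2$.

\textit{Cross section of a star.---}
Consider a centered dipole inclined by $i\le\pi/2$ to the line of sight.
We measure lengths in $R$ and fields in $B_p/2$, and write $\sigma=\kappa(B_p/2)^2R^4\,\Sigma$.
Let $\theta$ be the polar angle from the $z$ axis, and $\chi$ the azimuth of $\bm b$ from the projected dipole axis.
The components of $\bm B_\perp$ along and across $\bm b$ are
\begin{equation}
B_b=\frac{N(\theta)}{r^3},\quad B_\chi=\frac{\sin i\sin\chi}{r^3},\quad
N=\tfrac12\sin i\cos\chi\,(1-3\cos2\theta)+\tfrac32\cos i\sin2\theta .
\end{equation}
Using $|dz|/r^3=\sin\theta\,d\theta/b^2$ and $\mu\equiv\sqrt{1-b^2}$, we find
\begin{align}
b<1:\quad&F_b=b\cos i+\Bigl(\frac1{1+\mu}-\mu\Bigr)\sin i\cos\chi,&
F_\chi&=\frac{\sin i\sin\chi}{1+\mu},\label{Fin}\\
b>1:\quad&F_b=\frac{2\sin i\cos\chi}{b^2},&
F_\chi&=\frac{2\sin i\sin\chi}{b^2}.\label{Fout}
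\end{align}
In a vacuum the disk contributes $\frac\pi2\cos^2i+\frac\pi4\sin^2i$ to $\Sigma$, and the exterior contributes $4\pi\sin^2i$. Therefore
\begin{equation}
\Sigma_\mathrm{vac}=\frac\pi4\,(2+15\sin^2i).
\label{vac}
\end{equation}

To include the plasma, let $\alpha$ be the angle between $\bm B_\perp$ and $\bm b$, so that $\cot\alpha=N/|\sin i\sin\chi|$
\footnote{For $i=0$ one simply has $\alpha=\Theta=0$. Rays with $\sin\chi\cos\chi=0$ have zero measure.
If the maximum of $N$ is at infinity, $z_*$ is taken there as a limit.}.
Since $B_\chi$ keeps its sign along a ray, $|\phi'|=|\alpha'|$.
We place $z_*$ where $N$ is largest on the ray.

For $b<1$, the ray lies within $0<\theta<\pi/2$.
On this interval $dN/d\theta=3(\sin i\cos\chi\sin2\theta+\cos i\cos2\theta)$ changes sign at most once, from positive to negative.
Hence $\alpha$ grows monotonically away from $z_*$, and $\Theta=\alpha-\alpha(z_*)\le\alpha$.

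For $b>1$ and $\cos\chi>0$, the sinusoid $N$ runs through one period and equals $-\sin i\cos\chi<0$ at both ends.
Moving away from $z_*$, we again have $\Theta\le\alpha$ until the minimum of $N$ is passed.
Beyond that point $N<0$, so $\alpha>\pi/2$ and $g(\alpha)=-1$.
For $\cos\chi<0$ the same argument applies to $-\bm B$.

In every case $g(\Theta)\ge g(\alpha)$.
By Eq.~(\ref{lin}), the integral in Eq.~(\ref{ray}) is at least $F_b-2|F_\chi|$ on the disk and at least $|F_b|-2|F_\chi|$ outside it.
Equation~(\ref{Fout}) then gives
\begin{equation}
\Sigma_\mathrm{out}\ge\sin^2i\int_0^{2\pi}\bigl[|\cos\chi|-2|\sin\chi|\bigr]_+^2d\chi
=\bigl(10\arctan\tfrac12-4\bigr)\sin^2i .
\end{equation}
On the disk we apply the Cauchy-Schwarz inequality with the nonnegative weight $t=b(1-|\sin\chi|)$, for which $\int t^2d^2b=3\pi/4-2$.
The $\cos\chi$ term of Eq.~(\ref{Fin}) integrates to zero against $t$, and $\int_0^1b^2db/(1+\mu)=1-\pi/4$. Thus
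\begin{equation}
\Sigma_\mathrm{disk}\ge\frac{\bigl[(\pi/2-1)\cos i-8(1-\pi/4)^2\sin i\bigr]_+^2}{2(3\pi/4-2)} .
\end{equation}
Adding the two parts, we have
\begin{equation}
\Sigma\ge[0.676\cos i-0.437\sin i]_+^2+0.636\sin^2i .
\end{equation}
If the bracket is negative, then $\sin^2i>0.70$ and $\Sigma>0.44$.
Otherwise, the right side minus $0.29$ is a quadratic form in $(\cos i,\sin i)$
with diagonal entries $0.1670$ and $0.5370$ and off-diagonal entry $-0.2954$.
This form is positive definite.
We conclude that, for every $i$ and every $\Delta$,
\begin{equation}
\sigma\ge0.29\,\frac{\pi G}{\mu_0c^4}\,B_p^2R^4 .
\label{floor}
\end{equation}
A pole-on star with $\Delta\to\infty$ has $\Sigma=\pi/4$, so the constant is within a factor of $2.8$ of the best possible one.

The signal is not peculiar to a dipole.
For any decaying field, integrating $\nabla\cdot[(1-b^2)\bm B]$ over the column above the visible hemisphere gives
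$2\int_{b<1}\bm b\cdot\bm F\,d^2b=\int\mu^2B_r\,dA$.
Let $\bar B_r$ be the $\mu^2$-weighted mean radial field on that hemisphere.
The Cauchy-Schwarz inequality yields $\sigma_\mathrm{vac}\ge(2\pi/9)\kappa\bar B_r^2R^4$.
In a vacuum, Eq.~(\ref{floor}) therefore holds for every geometry with $|\bar B_r|\ge B_p/3$.
For comparison, a pole-on dipole has $\bar B_r=3B_p/4$.

\textit{Observational setup.---}
Table~\ref{stars} lists three cool northern white dwarfs, which we model as dipoles.
The field of G227-35 comes from a spectropolarimetric dipole fit of 170--180~MG~\cite{Putney}.
G111-49 has a mean surface field of 200--250~MG~\cite{BL20}.
The disk-averaged field of a dipole is at most about $0.8B_p$, so we take $B_p=250$~MG.
The field of G195-19~\cite{Ferrario} is inferred from continuum polarization, a method accurate to about a factor of two~\cite{BL20}.

\begin{table}
\caption{Adopted stellar parameters, the figure of merit $Q\equiv B_p^2R^4/d^2$, and the limit from Eq.~(\ref{limit}) for 1~mJy.
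Distances $d$ and radii are rounded values based on the parallaxes and masses of the 20-pc sample~\cite{BL21}.}
\label{stars}
\begin{ruledtabular}
\begin{tabular}{lccccc}
Star&$B_p$ (MG)&$R$ (km)&$d$ (pc)&$Q$ ($\mathrm{T^2m^2}$)&$h_{100}^2\Omega_\mathrm{gw}$\\ \hline
G195-19 (WD 0912+536)&100&7300&10.3&2.81&$2.4\times10^{18}$\\
G111-49 (WD 0756+437)&250&5300&19&1.43&$4.6\times10^{18}$\\
G227-35 (WD 1829+547)&170&6000&17&1.36&$4.9\times10^{18}$
\end{tabular}
\end{ruledtabular}
\end{table}

The converted photons must still escape, and here an assumption about the plasma is needed.
We assume a smooth density with $n_e\le n_0(R/r)^3$ and $n_0=10^4\,\mathrm{cm^{-3}}$.
This density has not been measured, but the allowance is generous.
The atmospheres have scale heights below 100~m.
The corotation density~\cite{GJ} of G195-19, whose period is 1.33 days, is $60\,\mathrm{cm^{-3}}$.
For the other two stars it is below $n_0$ for any period longer than half an hour.

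Absorption occurs where the wave frequency $\omega$ equals the electron cyclotron frequency $\omega_c\propto r^{-3}$, at $r_c\sim100R$.
With plasma frequency $\omega_p$, the absorption coefficient is at most $\pi\omega_p^2\,\delta(\omega-\omega_c)/c$.
For all three stars the optical depth is therefore
\begin{equation}
\tau\le\frac{\pi\,\omega_p^2(r_c)\,r_c}{3c\,\omega}\le0.1\,\frac{n_0}{10^4\,\mathrm{cm^{-3}}}.
\end{equation}
The proton resonance lies twelve times closer to the star and adds less than $0.01$.
We adopt a transmission of $0.9$.

The terms omitted from Eq.~(\ref{mix}) are small under the same assumption.
The gyrotropic term adds a phase $\int\omega_p^2\,dz/(2c\omega_c)\lesssim0.05$ inside $50R$.
Farther out the source is negligible, and this term only changes the polarization.
The parameter governing refraction is $(r_e\lambda n_0R)^2\lambda/(2\pi R)\sim10^{-2}$.
Vacuum birefringence adds a phase of order $10^{-7}$, and stellar gravity and rotation enter below $10^{-3}$.

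For the radio flux we use the second data release of the LOFAR Two-metre Sky Survey.
It covers 120--168~MHz and is $90\%$ complete for point sources of $0.8$~mJy~\cite{Shimwell}.
The three stars lie in the region of sky spanned by its 13-hour field.
Yiu \textit{et al.} matched its total-intensity catalog to the Gaia stars within 50~pc, correcting for proper motion~\cite{Yiu}.
They found 25 counterparts and describe the population as M dwarfs and chromospherically active systems.
We take this as a nondetection of our stars and adopt a flux density $S<1$~mJy, at roughly $90\%$ confidence.

This threshold is inferred from the published search.
We have not examined the images, or verified the local coverage and noise at each star.
A source with a proper motion as large as that of G195-19 could also be missed in the match.
For these reasons we quote a limit that needs only one of the three nondetections to be valid.

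\textit{Flux analysis.---}
An isotropic, unpolarized, stationary GWB has specific intensity $c\rho_\mathrm{c}\Omega_\mathrm{gw}(f)/(4\pi f)$.
Here $\rho_\mathrm{c}$ is the critical energy density, $c\rho_\mathrm{c}=0.506\,h_{100}^2\,\mathrm{W\,m^{-2}}$,
and $h_{100}$ is the Hubble constant in units of $100\,\mathrm{km/s/Mpc}$.
Each star then appears as a point source with
\begin{equation}
S(f)=\frac{c\rho_\mathrm{c}\Omega_\mathrm{gw}(f)}{4\pi f}\,\frac{\sigma e^{-\tau}}{d^2}.
\label{flux}
\end{equation}
Equation~(\ref{floor}) holds at every rotational phase, and any intrinsic emission only adds to $S$. Hence
\begin{equation}
h_{100}^2\Omega_\mathrm{gw}\lesssim6.6\times10^{18}
\left(\frac{S}{1\,\mathrm{mJy}}\right)\left(\frac{f}{144\,\mathrm{MHz}}\right)\left(\frac{1\,\mathrm{T^2m^2}}{Q}\right).
\label{limit}
\end{equation}
Each star in Table~\ref{stars} separately gives the band-averaged limit
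\begin{equation}
h_{100}^2\Omega_\mathrm{gw}\lesssim5\times10^{18}\qquad(120\text{--}168\,\mathrm{MHz}),
\label{result}
\end{equation}
or a characteristic strain $h_c\lesssim2\times10^{-17}$ at 144~MHz.
Errors of $20\%$ in $B_p$ and $5\%$ in $R$ would change Eq.~(\ref{result}) by less than a factor of two.
For empty magnetospheres, Eq.~(\ref{vac}) would tighten it by a factor of 5 to 46.

Equation~(\ref{result}) applies at 100~MHz to any nondecreasing spectrum, and weakens by a factor of three for $\Omega_\mathrm{gw}\propto f^{-3}$.
It does not constrain a narrow line outside the LOFAR band.

An independent data set is the VLA Sky Survey, in which a dedicated search found no isolated white dwarf above 1--3~mJy at 3~GHz~\cite{Pelisoli}.
For Grw$+70^\circ8247$ ($B_p=320$~MG, $R=5300$~km, $d=12.9$~pc~\cite{Ferrario,BL21}) and 3~mJy,
Eq.~(\ref{limit}) gives $h_{100}^2\Omega_\mathrm{gw}\lesssim8\times10^{19}$ at that frequency.

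The same ray integration allows a comparison with the Crab pulsar, which was used in Ref.~\cite{Ito}.
For any plasma, $P\le\kappa(\int B\,dz)^2$.
With $B\le2/r^3$ this gives $\Sigma\le16\pi+8\pi(\ln2-\frac12)<56$.
The pulsar has $Q\sim3\times10^{-6}\,\mathrm{T^2m^2}$ and $S\sim10$~Jy at 100~MHz, so its dipole field cannot give a limit below about $10^{25}$ there.

We can also test the hadronic model of Mrk~501 in Ref.~\cite{Matsuo}, whose nominal limit is far below ours.
It has $B_0=3$~G inside $r_0=1.14\times10^{15}$~m, continues as $B_0r_0/r$ to $r_1=110$~kpc, and contains no thermal gas.
Coherence over $r_1$ at 100~MHz requires $n_e\lesssim(r_e\lambda r_1)^{-1}\simeq4\times10^{-14}\,\mathrm{cm^{-3}}$,
nearly seven orders of magnitude below the cosmic mean.

Suppose that a uniform thermal density is added to that model.
The dephasing rate becomes $\psi'=q+\mathrm{const}\times B^2$, where $q=r_e\lambda n_e$ and the second term comes from the jet particles.
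By partial integration, $|\int Be^{i\psi}dz|$ is at most the total variation of $B/\psi'$.
This function has at most two maxima on a ray, so the variation is at most $4B_\mathrm{max}/q$.
Integrating over rays gives
\begin{equation}
\sigma\le16\pi\kappa\,(B_0r_0/q)^2\,[1+2\ln(r_1/r_0)] .
\end{equation}
With $d=119$~Mpc and $S\gtrsim1$~Jy, Eq.~(\ref{flux}) then gives at best $1.6\times10^{19}\,(n_e/10^{-4}\,\mathrm{cm^{-3}})^2$.
At a density typical of a galactic halo, the blazar limit is thus weaker than Eq.~(\ref{result}).

\textit{Conclusions.---}
We proved a lower bound on the GW conversion cross section of a dipole star that is independent of its orientation and of plasma dephasing.
Applied to three nearby white dwarfs and a published radio search, it gives $h_{100}^2\Omega_\mathrm{gw}\lesssim5\times10^{18}$ at 120--168~MHz.
For a flat spectrum this improves the 100-MHz limit of Ref.~\cite{Akutsu} by a factor of $10^7$.
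The result is an astrophysical inference, and depends on the stated field model, transparency, and flux threshold.
It does not reach the numbers quoted for strong primordial fields or gas-free jets, but it needs neither hypothesis.

The next step is photometry at the positions of the individual stars.
An upper limit of $0.2$~mJy on Grw$+70^\circ8247$ at 144~MHz would give $h_{100}^2\Omega_\mathrm{gw}\lesssim3\times10^{17}$ under the same assumptions.

\end{document}
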